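# A short proof of the Shelah–Strüngmann theorem on the ranks of Ext(G, ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Strüngmann showed that, after adding supercompact many Cohen reals to a model with suitable diamond principles, all ranks of $\operatorname{Ext}(G,\mathbb Z)$ are as large as possible for every torsion-free abelian group $G$. We give a short proof from textbook facts. It treats the torsion-free rank and the $p$-ranks together, needs no diamond principles, and works from a strongly compact cardinal. The main step is to flip each bit of a Cohen generic in turn and record how a homomorphism changes.

## 1. Introduction

All groups are abelian. If $G$ is torsion-free, then $\operatorname{Ext}(G,\mathbb Z)$ is divisible. It is therefore determined by its torsion-free rank $r_0(G)$ and its $p$-ranks $r_p(G)=\dim_{\mathbb F_p}\operatorname{Ext}(G,\mathbb Z)[p]$.

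Let $K_0$ be the class of free groups. For a prime $p$, let $K_p$ be the class of torsion-free groups $X$ such that $X/p^\omega X$ is free, where $p^\omega X=\bigcap_m p^mX$. The *free rank* ($p=0$) and the *free $p$-rank* ($p$ prime) of $G$ are

$$\operatorname{fr}_p(G)=\min\{\operatorname{rk}H : H \text{ is pure in } G \text{ and } G/H\in K_p\}.$$

For primes, the printed definition [SS, Definition 3.2] has the undefined symbol "fr-rk$(H)$" where we have $\operatorname{rk}H$. Section 5 shows that reading this symbol as $\operatorname{fr}_0(H)$ makes the theorem false in ZFC. The lower bounds asserted under that reading still follow from ours.

**Theorem.** *Let $\kappa$ be strongly compact in $V$, and let $U$ be obtained from $V$ by adding $\kappa$ Cohen reals. In $U$, the following hold for every non-free torsion-free group $G$ and every prime $p$.*

1. $r_0(G)=2^{\max\{\aleph_0,\operatorname{fr}_0(G)\}}$.
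2. *If $\operatorname{fr}_p(G)$ is finite, then $r_p(G)=\operatorname{fr}_p(G)$.*
3. *If $\operatorname{fr}_p(G)$ is infinite, then $r_p(G)=2^{\operatorname{fr}_p(G)}$.*

### Previous results

Mekler and Shelah [MS] showed that every coseparable group is free after supercompact many Cohen reals are added, and obtained lower bounds for the ranks of Ext. The theorem above is the main theorem of Shelah and Strüngmann [SS, Theorem 4.3]. They assume that $\kappa$ is supercompact and that $\diamondsuit^*_{\lambda^+}$ holds for all regular $\lambda\ge\kappa$.

Their proof is an induction on the rank with five cases: finite, countable, uncountable below $\kappa$, regular and at least $\kappa$, and singular above $\kappa$. It relies on singular compactness, on several forcing theorems of [MS], on the theorem that $\kappa$-free groups are free in this model, and on diamond constructions. I know of no other proof.

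A related result says that a non-free group is not a Whitehead group after sufficiently many Cohen reals are added. It has recent proofs by Bergfalk, Lambie-Hanson and Šaroch [BLS] and by Unger and Wei [UW]. Both use filtrations of almost free groups and stationary sets.

### What is new

The proof below uses no induction on the rank, no stationary sets, no prediction principles and no compactness theorem for freeness. It quotes no result of [SS] or [MS]. It also removes the diamond hypothesis and weakens "supercompact" to "strongly compact".

The key is Lemma 2. The value of a homomorphism at one element is decided by finitely many bits of the generic. So the changes caused by flipping single bits assemble into a homomorphism to a *direct sum* of copies of $\mathbb Z$. This produces a large free summand in one step.

Several ingredients are borrowed.

- Generic functions on a basis of $G/pG$, and differences of such functions, are used in [MS]. So is the choice of one generic bit at a suitable stage of a filtration.
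- The surjection onto a product in Section 4 follows Eklof and Huber [EH, Lemma 1.1].
- Lemma 3 is a closing-off argument in the style of Kaplansky [Kap]. It extends the known fact that Cohen forcing preserves non-freeness (see [BLS]).
- Combining a lifted embedding with a preservation lemma is a standard method; see, for example, [DTW].

### Standard facts used

From algebra [EM] we use the Hom–Ext exact sequences and the following facts. Subgroups of free groups are free. The union of a continuous well-ordered chain that starts at $0$ and has free successive quotients is free. A countable torsion-free group is free if and only if its subgroups of finite rank are finitely generated (Pontryagin's criterion).

A function $c:I\to\{0,1\}$ is *Cohen generic* over a model $U$ if its finite restrictions form a $U$-generic filter on the poset $\operatorname{Fn}(I,2)$ of finite partial functions. This poset is ccc, so it preserves cardinals and cofinalities. We use three further facts; see [Ku, Chapter VII] and [Kan, §22].

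- **(F1)** If $X,Y\in U$ and $\varphi:X\to Y$ lies in $U[c]$, there is a function $\Phi\in U$ with countable values such that $\varphi(x)\in\Phi(x)$ for all $x\in X$.
- **(F2)** If $\kappa$ is inaccessible, then after adding $\kappa$ Cohen reals, $2^\lambda=\kappa$ for all infinite $\lambda<\kappa$.
- **(F3)** A strongly compact $\kappa$ is inaccessible. For every $\theta\ge\kappa$ there are an elementary embedding $j:V\to M$ with critical point $\kappa$ and a set $Y\in M$ such that $j[\theta]\subseteq Y$ and $M\models|Y|<j(\kappa)$.

## 2. Reformulation

From now on $G$ is torsion-free and **$p$ is a prime or $0$**. The symbol $\equiv$ denotes congruence modulo $p$, which is equality when $p=0$.

### One invariant

Let $s_p(G)$ be the least number of generators of $A/pA$, taken over all decompositions $G=A\oplus F$ with $F$ free. For $S\subseteq G$ put

$$\operatorname{cl}(S)=\bigcap_{m\ge1}\bigl(\langle S\rangle+p^mG\bigr).$$

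This is the $p$-adic closure of $\langle S\rangle$ if $p$ is prime, and $\langle S\rangle$ itself if $p=0$. If $G=A\oplus F$ with $F$ free and $S\subseteq A$, then $\operatorname{cl}(S)=A$ exactly when $A=\langle S\rangle+pA$. Hence

$$s_p(G)=\min\{|S| : G/\operatorname{cl}(S)\text{ is free}\}.\tag{1}$$

For prime $p$ we have $s_p(G)=\operatorname{fr}_p(G)$. Indeed, for pure $H$, the condition $G/H\in K_p$ says that $G/\operatorname{cl}(H)$ is free. If $S\subseteq H$ lifts a basis of $H/pH$, then $|S|\le\operatorname{rk}H$ and $\operatorname{cl}(S)=\operatorname{cl}(H)$. Conversely, if $G/\operatorname{cl}(S)$ is free, then the pure subgroup $H$ generated by $S$ lies in $\operatorname{cl}(S)$. So $\operatorname{cl}(H)=\operatorname{cl}(S)$, and $\operatorname{rk}H\le|S|$.

For non-free $G$ we have $s_0(G)=\max\{\aleph_0,\operatorname{fr}_0(G)\}$. Indeed, a subgroup $A$ with $G/A$ free cannot be finitely generated, so it needs $|A|=\max\{\aleph_0,\operatorname{rk}A\}$ generators.

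It therefore suffices to prove the following in $U$:

$$r_p(G)=\begin{cases}s_p(G)&\text{if } s_p(G)\text{ is finite},\\ 2^{s_p(G)}&\text{if } s_p(G)\text{ is infinite}.\end{cases}\tag{2}$$

### One description of Ext

Choose a group $L$ and a subset $B\subseteq L$ as follows.

- If $p$ is prime, let $L=G$ and let $B$ lift a basis of $G/pG$.
- If $p=0$, write $G=L/K$ with $L$ free and let $B$ be a basis of $K$.

These properties of $L$ and $B$ persist in forcing extensions.

Let $D\subseteq B$. Call $x\in\mathbb Z^D$ *trivial* if there are $f\in\operatorname{Hom}(L,\mathbb Z)$ and an integer $n\not\equiv0$ such that

$$f(b)\equiv n\,x(b)\qquad\text{for all } b\in D.$$

The trivial functions form a subgroup of $\mathbb Z^D$. Let $Q(D)$ be the quotient.

For prime $p$, the group $Q(B)$ is the cokernel of $\operatorname{Hom}(G,\mathbb Z)\to\operatorname{Hom}(G,\mathbb Z/p)$, which is $\operatorname{Ext}(G,\mathbb Z)[p]$. For $p=0$, the cokernel of $\operatorname{Hom}(L,\mathbb Z)\to\operatorname{Hom}(K,\mathbb Z)$ is $\operatorname{Ext}(G,\mathbb Z)$, and $Q(B)$ is this group modulo torsion. In both cases

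$$|Q(B)|\le\max\{\aleph_0,r_p(G)\}.\tag{3}$$

Finally, call $D\subseteq B$ *separated* if there are a homomorphism $h:L\to\bigoplus_{b\in D}\mathbb Ze_b$ and an integer $n\not\equiv0$ such that $h(b)\equiv ne_b$ for all $b\in D$.

## 3. Three lemmas

In this section $U$ may be any model of ZFC containing $G$, $L$ and $B$.

**Lemma 1.** *Let $\lambda$ be infinite. If $B\setminus C$ is separated for some $C\subseteq B$ with $|C|<\lambda$, then $s_p(G)<\lambda$.*

*Proof.* Let $h$ and $n$ witness that $B\setminus C$ is separated.

Suppose $p$ is prime, and put $A=\ker h$. The image of $h$ is free, so $G=A\oplus F$ with $F$ free. The reduction of $h$ modulo $p$ vanishes on the subspace $A/pA$ of $G/pG$. It is injective on the span of $B\setminus C$, which has codimension $|C|$. Hence $\dim A/pA\le|C|<\lambda$.

Suppose $p=0$, and put $K'=\langle B\setminus C\rangle$. Identifying $e_b$ with $b$, regard $h$ as a map $L\to K'$. The group $L/K'$ is torsion-free, because $K/K'$ and $L/K$ are. So the endomorphism $a\mapsto na-h(a)$ of $L$ has kernel exactly $K'$. Thus $L/K'$ embeds in $L$ and is free. The images of the elements of $C$ involve fewer than $\lambda$ members of a basis of $L/K'$. Factoring out these images gives $G=A\oplus F$, where $F$ is free and $A$ has fewer than $\lambda$ generators. ∎

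**Lemma 2 (flipping bits).** *Let $c:I\to\{0,1\}$ be Cohen generic over $U$. In $U$, let $B_0\subseteq B$, and let $u,v:B_0\to I$ be injections with disjoint ranges. Suppose that the function $b\mapsto c(u_b)-c(v_b)$ is trivial in $U[c]$. Then some cofinite subset of $B_0$ is separated in $U[c]$.*

*Proof.* Choose a name $\dot f$, an integer $n\not\equiv0$ and a finite $q\subseteq c$ that forces

$$\dot f\in\operatorname{Hom}(L,\mathbb Z)\quad\text{and}\quad \dot f(b)\equiv n\bigl(\dot c(u_b)-\dot c(v_b)\bigr)\ \text{ for all } b\in B_0.\tag{4}$$

Let $f$ be the value of $\dot f$ under $c$. The set $D=\{b\in B_0:u_b\notin\operatorname{dom}q\}$ is cofinite in $B_0$.

For $b\in D$, let $c_b$ be $c$ with the bit at $u_b$ flipped. Flipping a bit is an automorphism of $\operatorname{Fn}(I,2)$ lying in $U$, so $c_b$ is generic over $U$. It also extends $q$. Hence the value $f_b$ of $\dot f$ under $c_b$ is a homomorphism satisfying (4) with $c_b$ in place of $\dot c$. Put

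$$h_b=(-1)^{c(u_b)}(f_b-f).$$

Subtracting the two instances of (4) gives $h_b(b)\equiv n$, and $h_b(b')\equiv0$ for all $b'\in B_0\setminus\{b\}$. The family $(h_b)_{b\in D}$ is defined from $c$ and parameters in $U$, so it belongs to $U[c]$.

Fix $a\in L$. Some finite $r\subseteq c$ decides $\dot f(a)$. If $u_b\notin\operatorname{dom}r$, then $r\subseteq c_b$, so $f_b(a)=f(a)$. Thus $h_b(a)=0$ for all but finitely many $b$. Therefore

$$h(a)=\sum_{b\in D}h_b(a)\,e_b$$

defines a homomorphism into the direct sum, and it witnesses that $D$ is separated. ∎

**Lemma 3.** *If $c$ is Cohen generic over $U$, then $s_p(G)^U\le s_p(G)^{U[c]}$.*

*Proof.* In $U[c]$, use (1) to write $G=A\oplus F$, where $A=\operatorname{cl}(S)$, $|S|=s_p(G)^{U[c]}$, and $F$ is free with basis $E$. For $a\in G$, let $\sigma(a)\subseteq E$ be the finite support of the $F$-component of $a$.

Call $X\subseteq G$ *saturated* if $\sigma(a)\subseteq X$ for all $a\in X$. The set $S$ is saturated, and so is any union of saturated sets. For saturated $X\supseteq S$ we have

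$$\operatorname{cl}(X)=A\oplus\langle E\cap X\rangle.\tag{5}$$

Indeed, the right side lies between $X$ and $\operatorname{cl}(X)$, and it equals its own closure because it has a free complement.

By (F1), there is a function $\tau\in U$ such that each $\tau(a)$ is a countable subset of $G$ containing $\sigma(a)$. Closing $\{a\}$ under $\tau$ gives a family $(X_a)_{a\in G}\in U$ of countable saturated sets with $a\in X_a$.

There is a saturated $T\in U$ with $S\subseteq T$ and $|T|=|S|$. If $S$ is finite, take $T=S$. Otherwise use (F1) to cover $S$ by a subset $S'\in U$ of $G$ of the same size, and take $T=\bigcup_{a\in S'}X_a$.

In $U$, enumerate $G$ as $(a_\eta)_{\eta<\gamma}$ and define

$$G_\xi=\operatorname{cl}\Bigl(T\cup\bigcup_{\eta<\xi}X_{a_\eta}\Bigr)\qquad(\xi\le\gamma).$$

The operation $\operatorname{cl}$ is absolute. By (5), this is a continuous chain from $\operatorname{cl}(T)$ to $G$ whose successive quotients are countable and free in $U[c]$. They are countable in $U$ because $\omega_1$ is preserved. Their finite rank subgroups are finitely generated in $U[c]$, hence in $U$. By Pontryagin's criterion, the quotients are free in $U$. So $G/\operatorname{cl}(T)$ is free in $U$, and (1) gives $s_p(G)^U\le|T|$. ∎

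## 4. Proof of the theorem

Let $U=V[g]$, where $g:\kappa\to\{0,1\}$ is Cohen generic over $V$. We prove (2) in $U$. Put $\lambda=s_p(G)$.

### The finite case and the upper bound

Write $G=A\oplus F$ with $F$ free and $A/pA$ generated by $\lambda$ elements. Then $r_p(G)=r_p(A)$.

For prime $p$, the rank $r_p(A)$ is the dimension of the cokernel of $\operatorname{Hom}(A,\mathbb Z)\to\operatorname{Hom}(A,\mathbb Z/p)$. If $\lambda$ is infinite, this is at most $2^\lambda$. If $\lambda$ is finite, then $\operatorname{Hom}(A,\mathbb Z)=0$, since otherwise we could split a copy of $\mathbb Z$ off $A$ and lower $\lambda$. So in that case $r_p(A)=\lambda$.

For $p=0$ and finite $\lambda$, the group $G$ is free and both sides of (2) are $0$. For $p=0$ and infinite $\lambda$, the group $A$ has a free resolution with terms of rank at most $\lambda$, so $r_0(A)\le2^\lambda$.

### The lower bound

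Suppose that $\lambda$ is infinite and $r_p(G)<2^\lambda$. By (3), $|Q(B)|<2^\lambda$.

**Step 1: discard fewer than $\lambda$ elements of $B$.** Let $\mathcal D$ be a maximal family of pairwise disjoint sets $D\subseteq B$ satisfying $|D|<\kappa\le|Q(D)|$. Put $C=\bigcup\mathcal D$.

Restrictions of trivial functions are trivial, and functions on disjoint sets can be prescribed independently. So restriction induces a surjection $Q(B)\to\prod_{D\in\mathcal D}Q(D)$. It follows that

$$\kappa^{|\mathcal D|}<2^\lambda.$$

If $\lambda<\kappa$, then $\mathcal D$ is empty by (F2). If $\lambda\ge\kappa$, then $C$ is a union of fewer than $\lambda$ sets of size less than the regular cardinal $\kappa$. Either way $|C|<\lambda$. Put $B_0=B\setminus C$. By maximality,

$$|Q(D)|<\kappa\quad\text{for every } D\subseteq B_0\text{ with }|D|<\kappa.\tag{6}$$

**Step 2: lift an embedding.** We may assume that the underlying set of $L$ is contained in a cardinal $\theta\ge\kappa$. In $V$, take $j:V\to M$ and $Y$ as in (F3). Let $I=j(\kappa)\setminus\kappa$, and let $c:I\to\{0,1\}$ be Cohen generic over $U$.

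Then $g\cup c$ is generic over $V$, hence over $M$, for $\operatorname{Fn}(j(\kappa),2)=j(\operatorname{Fn}(\kappa,2))$. Since $j$ fixes each condition in $\operatorname{Fn}(\kappa,2)$, the usual formula $j(\dot x^{\,g})=j(\dot x)^{g\cup c}$ extends $j$, within $U[c]$, to an elementary embedding

$$j:U\to M^*=M[g\cup c]\subseteq U[c].$$

**Step 3: apply the pigeonhole principle.** Put $D=Y\cap j(B_0)$. This set belongs to $M^*$, has size less than $j(\kappa)$ there, and contains $j[B_0]$. By (6) and elementarity, $M^*$ satisfies $|Q(D)|<j(\kappa)$, where $Q(D)$ is now formed from $j(L)$.

Choose in $M$ an injection $\iota:j(\kappa)\times Y\to I$. In $M^*$ define functions $x_\alpha\in\mathbb Z^D$ by

$$x_\alpha(d)=c(\iota(\alpha,d))\qquad(\alpha<j(\kappa)).$$

Two of them, say $x_\alpha$ and $x_\beta$ with $\alpha\ne\beta$, have the same image in $Q(D)$. So there are a homomorphism $f:j(L)\to\mathbb Z$ in $M^*$ and an integer $n\not\equiv0$ such that $f\equiv n(x_\alpha-x_\beta)$ on $D$.

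For $b\in B_0$, put $u_b=\iota(\alpha,j(b))$ and $v_b=\iota(\beta,j(b))$. The maps $u$ and $v$ are injections with disjoint ranges. They belong to $U$, because $B_0\in U$ and $\iota,\ j{\restriction}\theta\in V$. The homomorphism $f\circ(j{\restriction}L):L\to\mathbb Z$ lies in $U[c]$ and satisfies

$$f(j(b))\equiv n\bigl(c(u_b)-c(v_b)\bigr)\qquad\text{for all } b\in B_0.$$

By Lemma 2, a cofinite subset of $B_0$ is separated in $U[c]$. Its complement in $B$ has size less than $\lambda$. Lemma 1, applied in $U[c]$, gives $s_p(G)^{U[c]}<\lambda$. Lemma 3 then gives $s_p(G)^U<\lambda$, a contradiction. This proves (2) and the theorem. ∎

**Remark.** The lemmas also give the result on Whitehead groups mentioned in the introduction. Suppose a torsion-free group $G$ satisfies $\operatorname{Ext}(G,\mathbb Z)=0$ after $|G|+\aleph_0$ Cohen reals are added. Take $p=0$, $|L|\le|G|+\aleph_0$ and $B_0=B$. Lemmas 2, 1 and 3 show in turn that $s_0(G)$ is finite in the ground model, so $G$ was already free.

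## 5. The definition of the free p-rank

This section is not needed for the proof. It compares our statement with the wording of [SS]. Let $p$ be prime.

Definition 3.2 of [SS] first replaces $G$ by $G/p^\omega G$. By (1) this does not change $\operatorname{fr}_p$, since every $\operatorname{cl}(S)$ contains $p^\omega G$. The definition then minimizes "fr-rk$(H)$". Some proofs in Section 3 of [SS] treat this as $\operatorname{fr}_0(H)$. Write $\operatorname{fr}'_p(G)$ for the invariant obtained from that reading. Then

$$\operatorname{fr}'_p(G)\le\operatorname{fr}_p(G)\le\operatorname{rk}G.$$

So our theorem implies the lower bounds in parts 2 and 3 with $\operatorname{fr}'_p$ in place of $\operatorname{fr}_p$. It also gives the equalities whenever $\operatorname{fr}'_p(G)=\operatorname{rk}G$, which is the case treated by the induction in [SS]. In general, however, $\operatorname{fr}'_p(G)$ gives no upper bound on $r_p(G)$, as a classical example of Pontryagin's type shows.

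Let $\mathbb Z_p$ be the ring of $p$-adic integers, choose $\alpha\in\mathbb Z_p\setminus\mathbb Q$, and put

$$G=\bigl(\mathbb Z[1/p]+\mathbb Z[1/p]\,\alpha\bigr)\cap\mathbb Z_p.$$

Then $G$ has rank $2$ and $p^\omega G=0$. Since $1\in G$ and $G\cap p\mathbb Z_p=pG$, we have $G/pG\cong\mathbb Z/p$. Since $\mathbb Q_p=\mathbb Z[1/p]+\mathbb Z_p$, taking the coefficient of $\alpha$ maps $G$ onto $\mathbb Z[1/p]\in K_p$. The kernel is the free group $\mathbb Z$, so $\operatorname{fr}'_p(G)=0$.

On the other hand, $\operatorname{Hom}(G,\mathbb Z)=0$. Otherwise $G\cong\mathbb Z\oplus A$ with $A\neq0$ and $A=pA$, contradicting $p^\omega G=0$. Hence $r_p(G)=1$. For infinite $\mu$, the direct sum of $\mu$ copies of $G$ likewise has $\operatorname{fr}'_p=0$ and $r_p=2^\mu$. This is why the definition must be read with $\operatorname{rk}H$.

## References

[BLS] J. Bergfalk, C. Lambie-Hanson and J. Šaroch, *Whitehead's problem and condensed mathematics*, arXiv:2312.09122.

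[DTW] A. Dow, F. D. Tall and W. A. R. Weiss, *New proofs of the consistency of the normal Moore space conjecture I*, Topology Appl. 37 (1990), 33–51.

[EH] P. C. Eklof and M. Huber, *On the rank of Ext*, Math. Z. 174 (1980), 159–185.

[EM] P. C. Eklof and A. H. Mekler, *Almost Free Modules: Set-theoretic Methods*, revised edition, North-Holland, 2002.

[Kan] A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.

[Kap] I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958), 372–377.

[Ku] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

[MS] A. H. Mekler and S. Shelah, *Every coseparable group may be free*, Israel J. Math. 81 (1993), 161–178.

[SS] S. Shelah and L. Strüngmann, *The $p$-rank of $\operatorname{Ext}_{\mathbb Z}(G,\mathbb Z)$ in certain models of ZFC*, Algebra and Logic 46 (2007), 200–215. Numbering and quotations refer to arXiv:math/0609637.

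[UW] S. Unger and J. Wei, *Condensed Whitehead Problem*, arXiv:2610.11078.
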